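# A short proof of the Fedotov–Klopp formula for the adiabatic Lyapunov exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fedotov and Klopp computed the adiabatic limit of the Lyapunov exponent of $-d^2/dx^2+V(x-z)+W(\varepsilon x)$ when the iso-energy curves are extended in the momentum direction. Their proof uses the complex WKB method. We prove the theorem from Floquet theory, convexity in the imaginary part of the phase, and an elementary estimate for products of $2\times2$ matrices. Their non-degeneracy and isolated-band assumptions are not needed.

## 1. Introduction

Let $V\in L^2_{\rm loc}(\mathbb R)$ be real and $1$-periodic. Let $W$ be real analytic, non-constant and $2\pi$-periodic. Consider
$$H_{z,\varepsilon}=-\frac{d^2}{dx^2}+V(x-z)+W(\varepsilon x),\qquad z\in\mathbb R .$$
Throughout, $\varepsilon>0$ and $\varepsilon/2\pi$ is irrational. We write $\Theta_\varepsilon(E)$ for the Lyapunov exponent of this ergodic family.

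Let $\Sigma$ be the spectrum of $H_0=-d^2/dx^2+V$, and let $k(\mathcal E)$ be its multivalued Bloch quasi-momentum. The function $\gamma=|\operatorname{Im}k|$ is single-valued on $\mathbb C$. Put
$$\Theta_0(E)=\frac1{2\pi}\int_0^{2\pi}\gamma\big(E-W(\xi)\big)\,d\xi .$$

### Known results

Let $\mathcal G$ be the set of components of $\{\xi\in\mathbb R/2\pi\mathbb Z: E-W(\xi)\notin\Sigma\}$. The *tunneling action* of $\mathfrak g\in\mathcal G$ is
$$S(\mathfrak g)=i\oint k\big(E-W(\zeta)\big)\,d\zeta .$$
The integral is taken over a small loop around $\mathfrak g$, oriented so that $S(\mathfrak g)>0$.

**Theorem A** (Fedotov–Klopp [FK, Theorem 1.1]). *Suppose that $W$ has exactly one maximum and one minimum per period, both non-degenerate. Let $J$ be a compact interval, and fix $m+1\ge1$ consecutive isolated bands of $\Sigma$. Suppose that, for every $E\in J$, these bands lie in the interior of $E-W(\mathbb R)$ and the rest of $\Sigma$ lies outside $E-W(\mathbb R)$. Then $\Theta_\varepsilon>0$ on $J$ for small $\varepsilon$, and on $J$*
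$$\Theta_\varepsilon(E)=\frac1{4\pi}\sum_{\mathfrak g\in\mathcal G}S(\mathfrak g)+o(1)\qquad(\varepsilon\to0).$$

The proof in [FK] constructs solutions on canonical domains and continues their asymptotics around branch points and across Stokes lines. It then computes the asymptotics of a monodromy matrix and estimates the Lyapunov exponent of the resulting difference equation. Marx and Najar [MN] use the same method for more general $W$, under geometric conditions on the iso-energy curve and again with isolated bands. I know of no other proof.

### What is new

The contribution of this paper is a short proof of the following statement, which implies Theorem A.

**Theorem 1.** *Let $J$ be a compact interval such that*
$$E-W(\xi)\notin\Sigma\quad\text{whenever } E\in J,\ \xi\in\mathbb R,\ W'(\xi)=0. \tag{N}$$
*Then $\min_J\Theta_0>0$, and $\Theta_\varepsilon\to\Theta_0$ uniformly on $J$ as $\varepsilon\to0$.*

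Here $W$ may have any number of critical points, of any order, and the bands need not be isolated. Section 2 recalls standard facts, Section 3 proves Theorem 1, and Section 4 rewrites $\Theta_0$ in terms of actions. No result of [FK] is used. The monodromy matrix asymptotics, their tool for proving Theorem A, are bypassed rather than reproved.

In [FK] the two extrema are treated as the only critical points of $W$ (see §§5.1.1 and 10.1 there). The wording of Theorem A would also allow horizontal inflection points. The appendix covers that wider reading and is not otherwise needed.

The idea of the proof is to replace $W(\xi)$ by $W(\xi+iy)$ with $y>0$ small and fixed. The local energy $E-W(\xi+iy)$ then never meets $\Sigma$, so there are no turning points and the exponent is easy to compute. Convexity in $y$ brings the answer back to $y=0$.

Complexifying the phase goes back to Herman [H] and Sorets–Spencer [SS], whose argument [FK] apply to the monodromy matrix. Convexity in $y$ is basic to Avila's global theory [A], and has been used for large-coupling asymptotics, for example in [HM]. Comparing the heights $y$ and $2y$ is the device by which Avila, Jitomirskaya and Sadel prove continuity of Lyapunov exponents at irrational frequencies [AJS, Theorem 1.5]. That theorem does not apply here, because our frequency tends to $0$, where continuity can fail.

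## 2. Standard facts

**Floquet theory** (see [E]). Let $T(\mathcal E)$ be the matrix sending $(\psi(0),\psi'(0))$ to $(\psi(1),\psi'(1))$ for solutions of $-\psi''+V\psi=\mathcal E\psi$. It is entire in $\mathcal E$, and its eigenvalues are $e^{\pm ik(\mathcal E)}$. They have modulus $1$ exactly when $\mathcal E$ belongs to the closed set $\Sigma\subset\mathbb R$. Thus $e^{\gamma}$ is the spectral radius of $T$, and $\gamma$ is continuous on $\mathbb C$ and vanishes exactly on $\Sigma$.

On $\mathbb C\setminus\Sigma$, let $\lambda$ be the eigenvalue with $|\lambda|=e^\gamma>1$. The eigenprojections
$$P=\frac{T-\lambda^{-1}I}{\lambda-\lambda^{-1}},\qquad Q=I-P$$
are holomorphic there, and $PT=\lambda P$, $QT=\lambda^{-1}Q$.

**Transfer matrices.** After a translation in $x$, the equation $H_{z,\varepsilon}\psi=E\psi$ becomes
$$-\psi''+\big(V(x)+W(\zeta+\varepsilon x)\big)\psi=E\psi, \tag{1}$$
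with $\zeta=\varepsilon z$. Fix $Y>0$ such that $W$ is holomorphic near the strip $|\operatorname{Im}\zeta|\le Y$, and allow $\zeta$ to range over this strip.

Let $A(\zeta)\in SL(2,\mathbb C)$ be the transfer matrix of (1) over $[0,1]$. It is holomorphic and $2\pi$-periodic in $\zeta$. For $x\in[0,1]$ we have $W(\zeta+\varepsilon x)=W(\zeta)+O(\varepsilon)$, so Gronwall's inequality gives
$$A(\zeta)=T\big(E-W(\zeta)\big)+O(\varepsilon), \tag{2}$$
uniformly in the strip and in $E\in J$. The transfer matrix over $[0,N]$ is
$$A_N(\zeta)=A(\zeta+(N-1)\varepsilon)\cdots A(\zeta+\varepsilon)A(\zeta).$$

**The Lyapunov exponent.** Define
$$L(y)=\lim_{N\to\infty}\frac1{2\pi N}\int_0^{2\pi}\log\|A_N(\xi+iy)\|\,d\xi .$$
By subadditivity, the limit exists and equals the infimum over $N$. By the Furstenberg–Kesten theorem [FuK], $\frac1N\log\|A_N(\xi+iy)\|\to L(y)$ for almost every $\xi$. In particular, $\Theta_\varepsilon(E)=L(0)$.

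Below, $c$ and $C$ denote positive constants independent of $\varepsilon$, $E$, $\xi$, $n$ and $N$.

## 3. Proof of Theorem 1

We compare $L(y)$ with
$$F(y)=\frac1{2\pi}\int_0^{2\pi}\gamma\big(E-W(\xi+iy)\big)\,d\xi .$$
This function is independent of $\varepsilon$ and jointly continuous in $(E,y)$, and $F(0)=\Theta_0(E)$.

**Lemma 1.** *For $0<y<Y/2$, we have $2L(y)-L(2y)\le L(0)\le L(y)$.*

*Proof.* The function $\log\|A_N(\zeta)\|$ is continuous and subharmonic. Its average over real translations is subharmonic and depends only on $y=\operatorname{Im}\zeta$, so it is convex in $y$. This average is also even in $y$, because $A_N(\bar\zeta)=\overline{A_N(\zeta)}$. Hence $L$ is convex and even, which gives both inequalities. ∎

**Lemma 2.** *There is $y_0\in(0,Y)$ such that $E-W(\xi+iy)\notin\Sigma$ for all $E\in J$, $\xi\in\mathbb R$ and $0<y\le y_0$.*

*Proof.* Otherwise, by periodicity and compactness, there are sequences $E_j\to E$ in $J$, $\xi_j\to\xi$ and $y_j\downarrow0$ with $E_j-W(\xi_j+iy_j)\in\Sigma$. Since $\Sigma$ is closed, $E-W(\xi)\in\Sigma$. Since $\Sigma$ is real,
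$$0=\frac{\operatorname{Im}W(\xi_j+iy_j)}{y_j}\longrightarrow W'(\xi).$$
This contradicts (N). ∎

**Lemma 3.** *For each fixed $y\in(0,y_0]$, we have $L(y)=F(y)+O(\varepsilon)$, uniformly in $E\in J$.*

*Proof.* Put $\zeta_n=\xi+iy+n\varepsilon$ and $\mathcal E_n=E-W(\zeta_n)$. Write $\lambda_n,P_n,Q_n$ for the values of $\lambda,P,Q$ at $\mathcal E_n$, and let $\rho_n=|\lambda_n|$.

By Lemma 2, the $\mathcal E_n$ lie in a compact set $K\subset\mathbb C\setminus\Sigma$ independent of $\varepsilon$, $\xi$ and $E$. On $K$ the projections are bounded and Lipschitz. Since $\mathcal E_{n+1}-\mathcal E_n=O(\varepsilon)$, (2) gives
$$P_{n+1}A(\zeta_n)=\lambda_nP_n+O(\varepsilon),\qquad Q_{n+1}A(\zeta_n)=\lambda_n^{-1}Q_n+O(\varepsilon).$$

Let $v_{n+1}=A(\zeta_n)v_n$, and put $p_n=|P_nv_n|$ and $q_n=|Q_nv_n|$. Then $|v_n|\le p_n+q_n\le C|v_n|$. Therefore, with $\delta=C\varepsilon$,
$$|p_{n+1}-\rho_np_n|\le\delta(p_n+q_n),\qquad |q_{n+1}-\rho_n^{-1}q_n|\le\delta(p_n+q_n). \tag{3}$$
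As $\min_K|\lambda|>1$, for small $\varepsilon$ we have
$$\rho_n^{-1}+2\delta\le e^{-c}<e^{c}\le\rho_n-2\delta. \tag{4}$$
Adding and subtracting the estimates (3), and using (4), we get
$$p_{n+1}+q_{n+1}\le(\rho_n+2\delta)(p_n+q_n), \tag{5}$$
$$p_{n+1}-q_{n+1}\ge(\rho_n-2\delta)p_n-(\rho_n^{-1}+2\delta)q_n\ge(\rho_n-2\delta)(p_n-q_n). \tag{6}$$

Iterate (5) for an arbitrary $v_0$. Iterate (6) for a unit vector $v_0$ in the range of $P_0$, for which $p_0-q_0=1$. This yields
$$c\prod_{n=0}^{N-1}(\rho_n-2\delta)\le\|A_N(\xi+iy)\|\le C\prod_{n=0}^{N-1}(\rho_n+2\delta).$$
Hence
$$\frac1N\log\|A_N(\xi+iy)\|=\frac1N\sum_{n=0}^{N-1}\gamma(\mathcal E_n)+O(\varepsilon)+O(1/N).$$
Each $\gamma(\mathcal E_n)$ has mean $F(y)$ over $\xi\in[0,2\pi]$. Average over $\xi$ and let $N\to\infty$. ∎

**Conclusion.** Fix $0<y\le y_0/2$. Lemmas 1 and 3 give, for small $\varepsilon$ and all $E\in J$,
$$2F(y)-F(2y)-C_y\varepsilon\ \le\ \Theta_\varepsilon(E)\ \le\ F(y)+C_y\varepsilon .$$
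As $y\to0$, both $F(y)$ and $2F(y)-F(2y)$ tend to $\Theta_0(E)$ uniformly on $J$. Letting first $\varepsilon\to0$ and then $y\to0$ proves the uniform convergence.

By (N), the continuous function $\gamma(E-W(\xi))\ge0$ is positive at a maximum of $W$. So $\Theta_0$ is positive on $J$. Being continuous, it has a positive minimum there. ∎

## 4. Deduction of Theorem A

In Theorem A, the critical values of $E-W$ are the two endpoints of $E-W(\mathbb R)$. By hypothesis they are not in $\Sigma$. So (N) holds and Theorem 1 applies. (If horizontal inflection points are allowed, use Theorem 2 of the appendix instead.) It remains to identify the limit.

Let $\mathfrak g=(a,b)\in\mathcal G$, and let $R$ be a thin rectangle around $[a,b]$, symmetric about $\mathbb R$. The branch points of $\kappa(\zeta)=k(E-W(\zeta))$ are among the solutions of $\operatorname{tr}T(E-W(\zeta))=\pm2$. These are isolated, so we may assume that the only ones in $R$ are $a$ and $b$.

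Take any branch of $\kappa$ in the upper half of $R$. It is continuous up to the real axis. Since $a$ and $b$ are not extrema of $W$, the map $E-W$ sends the real points just outside $[a,b]$ into $\Sigma$, so $\kappa$ is real at those points. By Schwarz reflection, $\kappa$ extends to $R\setminus[a,b]$ with $\kappa(\bar\zeta)=\overline{\kappa(\zeta)}$. Collapsing the loop onto $[a,b]$ gives
$$S(\mathfrak g)=2\left|\int_a^b\operatorname{Im}\kappa(\xi+i0)\,d\xi\right|=2\int_a^b\gamma\big(E-W(\xi)\big)\,d\xi .$$
The last equality holds because $\operatorname{Im}\kappa(\xi+i0)$ does not vanish on $(a,b)$.

Since $\gamma(E-W)=0$ outside the arcs of $\mathcal G$, summing gives
$$\frac1{4\pi}\sum_{\mathfrak g\in\mathcal G}S(\mathfrak g)=\Theta_0(E).$$
This proves Theorem A, with an error that is uniform on $J$. ∎

**Singular spectrum.** The spectral consequence follows as in [FK]. The hypotheses persist on a slightly larger interval, so for small $\varepsilon$ we have $\Theta_\varepsilon>0$ on a neighbourhood of $J$. By the Ishii–Pastur theorem [PF], almost every $H_{z,\varepsilon}$ has no absolutely continuous spectrum in an open set where the exponent is positive. By [LS, Theorem 1.5], the absolutely continuous spectrum does not depend on $z$. Thus $\sigma_{\rm ac}(H_{z,\varepsilon})\cap J=\emptyset$ for all $z$.

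## Appendix. Horizontal inflection points

**Theorem 2.** *Theorem 1 remains true if (N) is assumed only at the local extrema of $W$.*

Lemma 2 may now fail, and we use the monotonicity of the current in its place. The positivity of $\Theta_0$ is proved as before.

**Upper bound.** Triangularizing $T$ by a unitary matrix shows that $\|T(\mathcal E)^N\|\le CNe^{N\gamma(\mathcal E)}$ for bounded $\mathcal E$. Since $L(0)$ is an infimum over $N$, (2) gives, for each fixed $N$,
$$\Theta_\varepsilon(E)\le\Theta_0(E)+N^{-1}\log(CN)+o(1),$$
uniformly on $J$. Now let $N\to\infty$.

**Lower bound.** Let $Z$ be the set of real zeros of $W'$. By analyticity, there is an integer $r\ge1$ with $|W'(s)|\ge c\operatorname{dist}(s,Z)^r$ on $\mathbb R$. Take $y=\varepsilon^r$. On $[0,Y/2]$ the function $L$ is convex and $0\le L\le C$, so $L(0)\ge L(y)-Cy$. It therefore suffices to bound $L(y)$ from below.

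*Step 1: the current.* Let $\psi\not\equiv0$ solve (1) with $\zeta=\xi+iy$. Put $v_n=(\psi(n),\psi'(n))$ and $j_n=\operatorname{Im}\big(\overline{\psi(n)}\psi'(n)\big)$. Then $|j_n|\le|v_n|^2$, and (1) gives
$$j_{n+1}-j_n=\int_n^{n+1}\operatorname{Im}W(\zeta+\varepsilon x)\,|\psi|^2dx=\int_n^{n+1}\big(yW'(\xi+\varepsilon x)+O(y^3)\big)|\psi|^2dx .$$

For small $\varepsilon$, the interval $[n,n+1]$ contains an interval $I$ of length $1/4$ on which $\operatorname{dist}(\xi+\varepsilon x,Z)\ge\varepsilon/4$. Moreover,
$$c|v_n|^2\le\int_I|\psi|^2\le\int_n^{n+1}|\psi|^2\le C|v_n|^2 .$$
Indeed, after translating to $n=0$ and normalizing $|v_0|=1$, both integrals are positive continuous functions of $(v_0,I,E,\zeta\bmod2\pi,\varepsilon)$ on a compact set, with $\varepsilon=0$ included.

Consequently, if $\sigma\in\{\pm1\}$ and $\sigma W'(\xi+\varepsilon x)\ge0$ for $x\in[n,n+1]$, then for small $\varepsilon$
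$$\sigma(j_{n+1}-j_n)\ge c\,\varepsilon^{2r}|v_n|^2. \tag{7}$$

*Step 2: intervals in the gaps.* Fix $E_0\in J$ and $\eta>0$. Choose a $2\pi$-periodic family of disjoint compact intervals $\dots<G_0<G_1<\dots$ of positive length, finitely many per period, such that:

- $E_0-W\notin\Sigma$ on every $G_i$;
- every local extremum of $W$ is interior to some $G_i$;
- the sum of $\frac1{2\pi}\int_{G_i}\gamma(E_0-W)$ over one period exceeds $\Theta_0(E_0)-\eta$.

These properties persist for $E$ in a compact neighbourhood $U$ of $E_0$ in $J$.

Let $\alpha_i$ and $\beta_i$ be the first and last integers $n$ with $\xi+n\varepsilon\in G_i$. For small $\varepsilon$, the energies $\mathcal E_n$ with $\alpha_i\le n\le\beta_i$ lie in a fixed compact subset of $\mathbb C\setminus\Sigma$. So (3), (4) and (6) hold for $\alpha_i\le n<\beta_i$. In this range:

- **(a)** if $p_n\ge q_n$, then $p_{n+1}\ge q_{n+1}$ and $p_{n+1}\ge(\rho_n-2\delta)p_n\ge e^cp_n$;
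- **(b)** if $p_n<q_n$, then $q_{n+1}\le e^{-c}q_n$.

Put $\ell=\lceil\varepsilon^{-1/2}\rceil$ and $n_i=\alpha_i+\ell$. Since $\ell\varepsilon\to0$, for small $\varepsilon$ we have $n_i<\beta_i-\ell$, and $W(\xi+\varepsilon x)$ is monotone for $x\in[\beta_i-\ell,\,n_{i+1}]$.

*Step 3: from one interval to the next.* Suppose that $p_{n_i}\ge q_{n_i}$. By (a),
$$|v_{\beta_i}|\ge c\,|v_{n_i}|\prod_{n=n_i}^{\beta_i-1}(\rho_n-2\delta),\qquad |v_{\beta_i-\ell}|\le Ce^{-c\ell}|v_{\beta_i}| . \tag{8}$$
Sum (7) over $\beta_i-\ell\le n<n_{i+1}$, keeping only two terms on the right:
$$|v_{n_{i+1}}|^2+|v_{\beta_i-\ell}|^2\ge c\,\varepsilon^{2r}\big(|v_{\beta_i}|^2+|v_{\alpha_{i+1}}|^2\big).$$
Since $e^{-c\ell}=o(\varepsilon^r)$, (8) lets us absorb the second term on the left. Thus
$$|v_{n_{i+1}}|\ge c\,\varepsilon^r\max\big(|v_{\beta_i}|,|v_{\alpha_{i+1}}|\big). \tag{9}$$

If $p_{n_{i+1}}<q_{n_{i+1}}$, then (a) forces $p_n<q_n$ for all $\alpha_{i+1}\le n\le n_{i+1}$. Then (b) gives $|v_{n_{i+1}}|\le Ce^{-c\ell}|v_{\alpha_{i+1}}|$, contradicting (9). Hence $p_{n_{i+1}}\ge q_{n_{i+1}}$.

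*Step 4: summation.* Choose $\psi$ with $q_{n_0}=0$. By induction, (8) and (9) hold for all $i\ge0$. Taking logarithms and comparing the Riemann sum with its integral gives
$$\log\frac{|v_{n_{i+1}}|}{|v_{n_i}|}\ge\frac1\varepsilon\left(\int_{G_i}\gamma\big(E-W(s)\big)\,ds-o(1)\right),$$
uniformly in $i$, $\xi$ and $E\in U$. One period of $W$ has length $2\pi/\varepsilon$ in $x$. Summing over $i$ therefore yields
$$\limsup_{N\to\infty}\frac1N\log\|A_N(\xi+iy)\|\ge\Theta_0(E)-\eta-o(1).$$
For almost every $\xi$, the left side equals $L(y)$. Cover $J$ by finitely many sets $U$, and let $\varepsilon\to0$ and then $\eta\to0$. ∎
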